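\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mb}{\mathbb}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A short proof of the formula for logarithmic means]{A short proof of the Hal\'asz-type asymptotic formula for logarithmic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of Klurman and Mangerel that compares $\sum_{n\le x}f(n)/n$, for a multiplicative function $f$ with values in $[-1,1]$, with the mean value of $1\ast f$ up to $e^{1-\gamma}x$. By spreading each prime $p$ over the interval $[p,p+\sqrt p)$, we show that the difference of these two quantities satisfies, up to $O(1)$, an integral equation with a bounded kernel. The formula then follows from Plancherel's theorem.

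The argument applies unchanged to complex-valued functions, and it removes the relative error from the main term.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\mb U:=\{z\in\mb C:|z|\le1\}$, let $f:\mb N\to\mb U$ be multiplicative, and put $g:=1\ast f$. For $x>0$ we consider the sums
$$
L_f(x):=\sum_{n\le x}\frac{f(n)}{n},\qquad
\tilde M_g(x):=\frac1x\sum_{n\le x}g(n)=\frac1x\sum_{n\le x}f(n)\left\lfloor\frac xn\right\rfloor.
$$
Dropping the integer parts gives $L_f(x)=\tilde M_g(x)+O(1)$. This says nothing about small values of $L_f(x)$, and to study those one needs an error term that tends to zero.

For real, completely multiplicative $f$, Granville and Soundararajan \cite[Prop.~3.1]{GSNeg} reduced the error to $O((\log x)^{-1/5})$ by adding the secondary term $(1-\gamma)x^{-1}\sum_{n\le x}f(n)$, where $\gamma$ is Euler's constant. Recently, Klurman and Mangerel \cite{KM} found that it is better to evaluate $\tilde M_g$ at $w_0x$, where
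$$
w_0:=e^{1-\gamma}=1.526\ldots,
$$
and they proved that the remainder then obeys a bound in the spirit of Hal\'asz's theorem \cite{Hal}. One of their applications is the inequality $L_f(x)\ge-C(\log x)^{2/\pi-1}$ for real, completely multiplicative $f$.

Their proof \cite[Sec.~4]{KM}, the only one known to us, runs through about a dozen lemmas. It reduces to completely multiplicative $f$ in order to have $g\ge0$, and it calls on the prime number theorem with an error term, Shiu's theorem, Gallagher's lemma and the Montgomery--Wirsing majorant principle. The purpose of this note is to give a proof that needs none of these. About primes we use only the estimates of Chebyshev and Mertens and the Brun--Titchmarsh inequality. No form of Hal\'asz's theorem and no result of \cite{KM} is assumed.

\subsection{Main results}
Given a function $h$ on the primes, $y\ge2$ and $t\in\mb R$, write
$$
E_h(y,t):=\exp\Bigg(\Re\sum_{p\le y}\frac{h(p)}{p^{1+it}}\Bigg).
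$$
The error term of Klurman and Mangerel is built from
\begin{align*}
H_1(y)&:=\max_{|t|\le1/2}E_{f-1}(y,t),\\
H_2(y;T)&:=\Bigg(\sum_{1\le k\le T-1/2}\frac{(\log(2k))^4}{k^2}\max_{|t-k|\le1/2}E_f(y,t)^2\Bigg)^{1/2}.
\end{align*}

\begin{thm}[{Klurman--Mangerel \cite[Thm.~1.1]{KM}}]\label{thm:KM}
Suppose that $f:\mb N\to[-1,1]$ is multiplicative. For all $x\ge3$ and $T\ge1$ we have
\begin{multline*}
L_f(x)=\left(1+O\left(\frac1{\log x}\right)\right)\tilde M_g(w_0x)\\
+O\left(\frac1{\log x}\int_2^x\big(H_1(y)+H_2(y;T)\big)\frac{dy}{y\log y}+\frac{\log(2T)}T\right).
\end{multline*}
If in addition $0<c<1$ and $f$ vanishes at every prime in $(x^{1-c},x]$, then the part of the integral with $y<x^c/2$ can be omitted.
\end{thm}

In \cite{KM} it is assumed that $T\le(\log x)^{100}$, which we shall not need. The integral is printed there with lower limit $1$, at which it diverges; we prove the intended statement, with lower limit $2$. Our implied constants are absolute in the first assertion and $O(1/(1-c))$ in the second. We show in Section~\ref{sec:opt} that this dependence on $c$ cannot be improved.

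\subsubsection{A stronger result for $1$-bounded functions}
We obtain Theorem~\ref{thm:KM} from a sharper estimate, in which the sum over $k$ is replaced by a supremum and the parameter $T$ disappears. Set
$$
H(y):=H_1(y)+\sup_{|t|>1/2}\frac{\log(2+|t|)}{|t|}\,E_f(y,t).
$$

\begin{thm}\label{thm:main}
Suppose that $f:\mb N\to\mb U$ is multiplicative, that $x\ge3$ and $0\le c<1$, and that $f$ vanishes at every prime in $(x^{1-c},x]$. (For $c=0$ the last condition is empty.) Put $Y:=\max\{2,x^c/2\}$. Then, with an absolute implied constant,
$$
L_f(x)=\tilde M_g(w_0x)+O\left(\frac1{(1-c)\log x}\int_Y^xH(y)\frac{dy}{y\log y}\right).
$$
\end{thm}

For comparison, the result for complex $f$ in \cite[Thm.~1.5]{KM} has a relative error $O((\log\log x)^2/\log x)$ in its main term and a further additive error $O((\log\log x)^4/\log x)$.

\section{Proof Ideas}
From now on $f:\mb N\to\mb U$ is multiplicative and all implied constants are absolute. Following \cite{KM}, we study
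$$
\Delta(y):=L_f(y)-\tilde M_g(w_0y),\qquad y>0.
$$

\subsection{The role of $w_0$}
Write $L(s,h):=\sum_{n\ge1}h(n)n^{-s}$, and let
$$
\widehat\phi(s):=\int_0^\infty\phi(u)u^{-s}\frac{du}u
$$
denote the Mellin transform. For $\Re s>0$, termwise integration and the identity $L(1+s,g)=L(1+s,f)\zeta(1+s)$ give
\begin{equation}\label{eq:mellin}
\widehat\Delta(s)=L(1+s,f)R(s),\qquad R(s):=\frac1s-\frac{w_0^s\,\zeta(1+s)}{1+s}.
\end{equation}
The observation of Klurman and Mangerel \cite[Lem.~3.1]{KM} is that their choice of $w_0$ makes $R$ vanish at the origin. We use it in the following form.

\begin{lem}\label{lem:R}
Let $s=\alpha+it$ with $0<\alpha\le2$. Then
$$
R(s)\ll\begin{cases}1/|\zeta(1+s)|&\text{if }|t|\le1/2,\\ \log(2+|t|)/|t|&\text{if }|t|>1/2.\end{cases}
$$
\end{lem}
\begin{proof}
Near $s=0$ we have $\zeta(1+s)=1/s+\gamma+O(|s|)$, and hence
$$
R(s)=1-\gamma-\log w_0+O(|s|)=O(|s|).
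$$
So $R(s)\zeta(1+s)$ is holomorphic in $\Re s>-1$, and is bounded on the rectangle $0\le\alpha\le2$, $|t|\le1/2$. The second case follows from the classical bound $\zeta(\sigma+it)\ll\log(2+|t|)$, valid for $\sigma\ge1$ and $|t|\ge1/2$ (see \cite[Thm.~3.5]{Tit}).
\end{proof}

\subsection{Towards Theorem \ref{thm:main}}
Two choices account for the brevity of the proof.

First, we never separate the two terms of $\Delta$. Each of them can be as large as $\log y$, but $y\Delta(y)$ is a sum of the values $f(n)$ against a bounded sawtooth weight, much as in \cite[(3.3)]{GSNeg}. Thus $g$ drops out of the argument, and the usual logarithmic weighting (as in \cite[Lem.~2.1]{GSDecay}) gives
$$
\Delta(y)\log y=\sum_p\frac{f(p)\log p}p\,\Delta(y/p)+O(1).
$$

Second, we smooth the primes \emph{before} taking absolute values. A short average combined with the Brun--Titchmarsh inequality is a standard step in Hal\'asz's method; in \cite{KM}, which follows Montgomery and Vaughan \cite{MVMV}, it produces an inequality for $|\Delta|$. By keeping the coefficients $f(p)$ we obtain instead an equation,
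$$
\Delta(y)\log y=\int_0^\infty\chi(v)\Delta(y/v)\frac{dv}v+O(1),
$$
in which $\chi$ is a bounded function.

Equations of this kind go back to Wirsing \cite{Wir}. Granville and Soundararajan \cite[Sec.~3a]{GSDecay} bounded their exact solutions by applying Plancherel's theorem twice, and used this as a model for a separate argument about arithmetic sums. We apply their model argument to $\Delta$ itself. Since $\chi$ is bounded, $\widehat\chi$ is square-integrable on the whole line $\Re s=\alpha>0$, so a pointwise bound for \eqref{eq:mellin} is all that is required. There is no integral to truncate or to cut into unit intervals, no derivative of $L(s,f)$ or $\zeta(s)$ to estimate, and no need for a mean value theorem for Dirichlet series.

\section{Proofs of the main theorems}
\subsection{Auxiliary bounds}
We need one bound for $\widehat\Delta$ and one for the increments of $\Delta$.

\begin{lem}\label{lem:sup}
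Let $y\ge2$ and $\alpha:=1/\log y$. Then $1+|\widehat\Delta(\alpha+it)|\ll H(y)$ for all $t\in\mb R$.
\end{lem}
\begin{proof}
Put $s:=\alpha+it$, and let $h:\mb N\to\mb U$ be multiplicative. Applying the inequality $|1+z|\le\exp(\Re z+|z|^2/2)$ to each Euler factor, we get
\begin{equation}\label{eq:euler}
L(1+s,h)\ll\exp\Bigg(\Re\sum_p\frac{h(p)}{p^{1+s}}\Bigg)\ll E_h(y,t),
\end{equation}
where the second step holds because
$$
\sum_{p\le y}\frac{1-p^{-\alpha}}p+\sum_{p>y}\frac1{p^{1+\alpha}}
\le\alpha\sum_{p\le y}\frac{\log p}p+\alpha\sum_p\frac{\log p}{p^{1+\alpha}}\ll1.
$$
Taking $h=f$ and $h=\mu$, we find that
$$
L(1+s,f)\ll E_f(y,t),\qquad \frac{L(1+s,f)}{\zeta(1+s)}\ll E_f(y,t)E_\mu(y,t)=E_{f-1}(y,t).
$$
Hence $\widehat\Delta(s)\ll H(y)$, by \eqref{eq:mellin} and Lemma~\ref{lem:R}.

To see that $H(y)\gg1$ we average over $t$, as in \cite[Sec.~4.4]{KM}. Since $\big|\int_{-1/2}^{1/2}p^{-it}dt\big|\le2/\log p$, we have
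$$
\log H_1(y)\ge\int_{-1/2}^{1/2}\log E_{f-1}(y,t)\,dt\ge-\sum_p\frac4{p\log p},
$$
and the last series converges.
\end{proof}

Next, put $S(y):=y\Delta(y)$. From the definitions,
\begin{equation}\label{eq:S}
S(y)=\sum_{n\ge1}f(n)K(y/n),\qquad K(u):=u\,1_{u\ge1}-\frac{\lfloor w_0u\rfloor}{w_0}.
\end{equation}
As $1<w_0<2$, we have $|K(u)|\le1$ for all $u>0$, and $K(u)=0$ for $u\le1/2$. So only $n\le2y$ contribute to \eqref{eq:S}, and
\begin{equation}\label{eq:trivial}
|\Delta(y)|\le2\ \text{ for all }y>0,\qquad\Delta(y)=0\ \text{ for }y\le1/2.
\end{equation}

\begin{lem}\label{lem:incr}
If $0<z\le y$ then $S(y)-S(z)\ll\sqrt{y(y-z+1)}$.
\end{lem}
\begin{proof}
The function $K$ is right-continuous, has jumps at $1$ and at the points $m/w_0$ with $m\in\mb N$, and has slope $0$ or $1$ in between. Put $\ell:=y-z+1$ and $N:=\sqrt{y\ell}$. It suffices to show that
$$
\sum_{n\le2y}|K(y/n)-K(z/n)|\ll N.
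$$
Each term is at most $2$, so the terms with $n\le N$ are acceptable. Suppose that $n>N$ and that $(z/n,y/n]$ contains a jump point $b$. Then $1/2<b<y/N$, which leaves at most $3y/N$ choices for $b$. Given $b$, we have $z/b<n\le y/b$, which leaves at most $2\ell$ choices for $n$. So there are at most $6y\ell/N=6N$ such $n$. Each remaining term is at most $(y-z)/n\le\ell/N$, and these terms add up to at most $2y\ell/N=2N$.
\end{proof}

\subsection{Averaging over short intervals}
For $v,y>0$ define
$$
\chi(v):=\sum_{p\,:\ p\le v<p+\sqrt p}\frac{f(p)\log p}{\sqrt p},\qquad
\Phi(y):=\int_0^\infty\chi(v)\Delta(y/v)\frac{dv}v.
$$
Note that $\chi(v)=0$ for $v<2$, and that only primes in $(v/2,v]$ occur in $\chi(v)$.

\begin{prop}\label{prop:eqn}
We have $|\chi(v)|\le6$ for all $v>0$, and
\begin{equation}\label{eq:eqn}
\Delta(y)\log y=\Phi(y)+O(1)\quad\text{for all }y\ge1.
\end{equation}
\end{prop}
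\begin{proof}
The Brun--Titchmarsh inequality \cite[Thm.~2]{MVLS} states that $\pi(a+\ell)-\pi(a)\le2\ell/\log\ell$ for $a>0$ and $\ell>1$. If $v\ge2$, the primes occurring in $\chi(v)$ lie in $(v-\sqrt v,v]$, so there are at most $4\sqrt v/\log v$ of them. Each contributes at most $(\log v)/\sqrt{v/2}$ in modulus. Thus $|\chi(v)|\le4\sqrt2<6$.

We turn to \eqref{eq:eqn}. By multiplicativity,
\begin{multline*}
f(n)\log y-\sum_{p\mid n}f(p)f(n/p)\log p\\
=f(n)\log(y/n)+\sum_{\substack{p^a\|n\\ a\ge2}}\big(af(n)-f(p)f(n/p)\big)\log p.
\end{multline*}
Summed in absolute value over $n\le2y$, the right-hand side is at most
$$
\sum_{n\le2y}|\log(y/n)|+2y\sum_p\sum_{a\ge2}\frac{(a+1)\log p}{p^a}\ll y.
$$
Multiplying the identity by $K(y/n)$ and summing over $n\le2y$ therefore gives
\begin{equation}\label{eq:primes}
S(y)\log y=\sum_{p\le2y}f(p)(\log p)\,S(y/p)+O(y).
\end{equation}
If $p\le v<p+\sqrt p$ then $0\le y/p-y/v\le yp^{-3/2}$. So by Lemma~\ref{lem:incr},
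$$
S(y/p)=\frac1{\sqrt p}\int_p^{p+\sqrt p}S(y/v)\,dv+O\left(\frac y{p^{5/4}}+\sqrt{\frac yp}\right).
$$
We insert this into \eqref{eq:primes}. By Chebyshev's estimate the errors contribute
$$
\ll y\sum_p\frac{\log p}{p^{5/4}}+\sqrt y\sum_{p\le2y}\frac{\log p}{\sqrt p}\ll y.
$$
Since $S(y/v)=0$ for $v\ge2y$, the main terms add up to $\int_0^\infty\chi(v)S(y/v)\,dv=y\Phi(y)$. Dividing by $y$ gives \eqref{eq:eqn}.
\end{proof}

\subsection{Bounding the integral average}

\begin{prop}\label{prop:avg}
For every $y\ge2$,
$$
\int_{\sqrt y}^{y^2}|\Delta(u)|\frac{du}u\ll H(y).
$$
\end{prop}
\begin{proof}
Let $\alpha:=1/\log y$. The functions $\chi$ and $\Delta$ are bounded and vanish near $0$. So $\chi(e^r)e^{-\alpha r}$ and $\Delta(e^r)e^{-\alpha r}$ belong to $L^1(\mb R)\cap L^2(\mb R)$, as does their convolution $\Phi(e^r)e^{-\alpha r}$. Applying Plancherel's theorem, then Lemma~\ref{lem:sup}, then Plancherel's theorem again, we obtain
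\begin{align*}
\int_0^\infty|\Phi(u)|^2\frac{du}{u^{1+2\alpha}}
&=\frac1{2\pi}\int_{-\infty}^\infty|\widehat\Delta(\alpha+it)|^2\,|\widehat\chi(\alpha+it)|^2\,dt\\
&\ll H(y)^2\int_2^\infty|\chi(v)|^2\frac{dv}{v^{1+2\alpha}}\ll H(y)^2\log y.
\end{align*}
On $[\sqrt y,y^2]$ we have $\log u\asymp\log y$ and $u^{2\alpha}\asymp1$. Hence \eqref{eq:eqn} and the Cauchy--Schwarz inequality give
$$
\int_{\sqrt y}^{y^2}|\Delta(u)|\frac{du}u
\ll1+\left(\frac1{\log y}\int_{\sqrt y}^{y^2}|\Phi(u)|^2\frac{du}{u^{1+2\alpha}}\right)^{1/2}\ll1+H(y).
$$
This suffices, as $H(y)\gg1$ by Lemma~\ref{lem:sup}.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We use \eqref{eq:eqn} once more, now at $y=x$. Substituting $u=x/v$, we get
$$
\Delta(x)\log x=\int_{1/2}^{x/2}\chi(x/u)\Delta(u)\frac{du}u+O(1).
$$
The range $u\le2$ contributes $O(1)$, by \eqref{eq:trivial}. If $2<u<x^c/2$ then the primes occurring in $\chi(x/u)$ lie in $(x/(2u),x/u]\subseteq(x^{1-c},x]$, so $\chi(x/u)=0$. Therefore
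\begin{equation}\label{eq:toAvg}
|\Delta(x)|\log x\ll1+\int_Y^x|\Delta(u)|\frac{du}u.
\end{equation}

It remains to integrate Proposition~\ref{prop:avg} against the measure $dy/(y\log y)$. Put
$$
\delta:=\min\left\{\log2,\ \log\frac{\log x}{\log Y}\right\}.
$$
The ratio $\log x/\log Y$ is at least $\log3/\log2$ if $Y=2$, and at least $1/c$ otherwise, so $\delta\gg1-c$. In the variable $\log\log y$, the interval $[\sqrt u,u^2]$ has centre $\log\log u$ and radius $\log2$. So for each $u\in[Y,x]$, the set $[\sqrt u,u^2]\cap[Y,x]$ has measure at least $\delta$. Since $y\in[\sqrt u,u^2]$ if and only if $u\in[\sqrt y,y^2]$, Fubini's theorem yields
$$
\delta\left(1+\int_Y^x|\Delta(u)|\frac{du}u\right)
\le\int_Y^x\left(1+\int_{\sqrt y}^{y^2}|\Delta(u)|\frac{du}u\right)\frac{dy}{y\log y}.
$$
The bracket on the right is $\ll H(y)$, by Lemma~\ref{lem:sup} and Proposition~\ref{prop:avg}. Together with \eqref{eq:toAvg}, this proves the theorem.
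\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
As $f$ is real, $E_f(y,t)$ is even in $t$, so we may take $t>1/2$ in the supremum defining $H(y)$. If $t\le T-1$, then an integer $k$ nearest to $t$ satisfies $1\le k\le T-1/2$, and
$$
\frac{\log(2+t)}t\,E_f(y,t)\ll\frac{(\log(2k))^2}k\,E_f(y,t)\le H_2(y;T).
$$
Otherwise $t>\max\{1/2,T-1\}\ge T/3$, and we use the bound $E_f(y,t)\ll\log y$ given by Mertens' estimate. It follows that
$$
H(y)\ll H_1(y)+H_2(y;T)+\frac{\log(2T)}T\log y.
$$
We insert this into Theorem~\ref{thm:main}, noting that $\int_Y^xdy/y\le\log x$. The case $c=0$ gives the first assertion and the case $0<c<1$ gives the second, both with the factor $1+O(1/\log x)$ replaced by $1$.
\end{proof}

\section{Optimality of the dependence on $c$}\label{sec:opt}
We end with an example, not needed above, showing that the implied constant in the second assertion of Theorem~\ref{thm:KM} must be $\gg1/(1-c)$ as $c\to1$. The reason is that the hypothesis leaves $f$ free on the primes in $(x,w_0x]$.

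Fix $c\in[1/2,1)$, let $x\to\infty$ and take $T:=(\log x)^2$. Define a multiplicative function by $f(2^a):=-1$ for all $a\ge1$, $f(p):=1$ for $x<p\le w_0x$, and $f:=0$ at all other prime powers. It satisfies the hypothesis as soon as $x^{1-c}\ge2$. We have $0<L_f(x)\le2/x$, while the prime number theorem gives
$$
\tilde M_g(w_0x)=\frac{\pi(w_0x)-\pi(x)+O(\log x)}{w_0x}\asymp\frac1{\log x}.
$$
For $2\le y\le x$ we have $E_f(y,t)\asymp1$. Hence $H_2(y;T)\ll1$ and, by \eqref{eq:euler} with $h=1$,
$$
H_1(y)\ll\max_{|t|\le1/2}|\zeta(1+1/\log y+it)|^{-1}\ll1.
$$
With the integral restricted to $[x^c/2,x]$, the error terms in Theorem~\ref{thm:KM}, taken without their implied constants, thus add up to
$$
\ll\frac{\log(1/c)+o(1)}{\log x}\ll\frac{1-c}{\log x}.
$$
Since $|\Delta(x)|\asymp1/\log x$, the implied constant is $\gg1/(1-c)$.

\end{document}
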